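\documentclass[times,sort&compress,3p]{elsarticle}
\journal{}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gicx}{\ge_{\mathrm{icx}}}
\newcommand{\licx}{\le_{\mathrm{icx}}}

\begin{document}
\begin{frontmatter}

\title{Least dependent multivariate distributions with ordered marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the weakest possible dependence between $n$ almost surely
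ordered random variables with given marginals. For $n\ge3$, their joint
distribution functions need not have a smallest element. We prove that
their Kendall distributions always have one in the increasing convex
order, and that it is the Kendall distribution of an explicit bivariate
law. This gives the exact range of multivariate Kendall's $\tau$ in every
dimension. The result follows from a sharp inequality that compares an
arbitrary copula with the max-plus product of its consecutive bivariate
margins. It extends to increasing processes and to marginals with atoms,
but fails for partially ordered families of variables.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $F_1\ge\dots\ge F_n$, $n\ge2$, be continuous cumulative distribution
functions (cdfs). Denote by $\cF$ the family of joint cdfs of random
vectors $X=(X_1,\dots,X_n)$ that have these marginals and are
\emph{ordered}, that is, $X_1\le\dots\le X_n$ almost surely. Such vectors
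arise as order statistics, as values of an increasing process, or as
responses to increasing doses of a treatment. The most dependent member of
$\cF$ is the comonotone one. Our aim is to find the least dependent one.

For $n=2$, Arnold, Molchanov and Ziegel \cite{AMZ} described the pointwise
smallest cdf in $\cF$ and derived from it the smallest Kendall's tau, see
also \cite{Smith,Rogers,NW}. For $n\ge3$, a smallest cdf need not exist.
If the marginals live on disjoint intervals, then $\cF$ is the whole
Fr\'echet class, whose lower envelope is not a cdf.

We show that a smallest element does exist if one compares \emph{Kendall
distributions}, that is, the laws of $F(X)$, where $X$ has cdf $F$, see
\cite{GR}. The mean of this law determines multivariate Kendall's tau
\cite{Joe,Nelsen},
\begin{equation}\label{eq:tau}
  \tau:=\frac{2^n\,\E F(X)-1}{2^{n-1}-1}.
\end{equation}
Its higher moments give the concurrence probabilities $k\,\E F(X)^{k-1}$
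that one of $k$ independent copies of $X$ dominates all others
\cite{DRS}. Write $\xi\gicx\eta$ if $\E(\xi-z)^+\ge\E(\eta-z)^+$ for all
$z\in\R$; this is the increasing convex order. Put $H_i:=F_i-F_{i+1}$ and,
for $r\in\{2,\dots,n\}$,
\begin{equation}\label{eq:L}
  L_r(x,y):=
  \begin{cases}
    F_r(y), & y\le x,\\
    F_1(x)-\min\big\{\sum_{i=1}^{r-1}H_i(s_i):\;
    x\le s_1\le\dots\le s_{r-1}\le y\big\}, & x\le y.
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
  The function $L:=L_n$ is the cdf of a bivariate random vector $Z$, and
  every $X$ with cdf $F\in\cF$ satisfies
  \begin{equation}\label{eq:main}
    F(X)\gicx L(Z).
  \end{equation}
  The bound is attained: there is a vector $X^*$ with cdf $F^*\in\cF$ such
  that $(X_1^*,X_r^*)$ has cdf $L_r$ for every $r$, and
  $F^*(X^*)=L(X_1^*,X_n^*)$ a.s.
\end{theorem}

Discarding components can only increase $F(X)$, so \eqref{eq:main} cannot
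be obtained by passing to a bivariate margin. Already $\E F(X)$ is
quadratic in the law of $X$, and so its minimization is not an optimal
transport problem. Our proof replaces rankings by flags of linear
subspaces, moves them to general position, and counts dimensions. It
applies to every copula whose consecutive bivariate margins are bounded
from below.

For ordered vectors with $n\ge3$, the compatible copulas and the law of
maximal entropy were found in \cite{LD,BDDF}, and sharp bounds on
$\prob(X_n-X_1>k)$ in \cite{CW}. Minimizers of \eqref{eq:tau} without
constraints are characterized in \cite{FMS}, and \cite{FS} compares
Kendall's tau of a vector with that of its order statistics. To our
knowledge, the minimum of \eqref{eq:tau} over $\cF$ for general marginals
has not been determined for any $n\ge3$.

Section~\ref{sec:product} recalls the max-plus product of copulas and of
rankings. Section~\ref{sec:deform} contains the key combinatorial
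inequality. In Section~\ref{sec:bounds}, we derive from it the general
bound for copulas and prove Theorem~\ref{thm:main}. Kendall's tau is
treated in Section~\ref{sec:tau}, and examples are given in
Section~\ref{sec:examples}. Section~\ref{sec:general} deals with
continuous time, atoms and partial orders.

\section{The max-plus product}
\label{sec:product}

A $d$-copula $C$ is the cdf of a law on $[0,1]^d$ with uniform marginals.
We identify it with this law and denote its bivariate margins by $C_{ij}$.
For continuous functions $A$ and $B$ on $[0,1]^2$, let
\begin{equation}\label{eq:product}
  (A\diamond B)(u,u'):=\max_{v}\big[A(u,v)+B(v,u')-v\big].
\end{equation}
This product is associative and increasing in each factor. Any three
events satisfy
$\prob(E\cap E'')\ge\prob(E\cap E')+\prob(E'\cap E'')-\prob(E')$, whence
\begin{equation}\label{eq:frechet}
  C_{13}\ge C_{12}\diamond C_{23}.
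\end{equation}
Up to a change of coordinates, \eqref{eq:product} is the Demazure product
of permutons \cite{Defant,PT}, whose discrete version appears in
\cite{Tiskin,Pflueger}.

A \emph{ranking} is a permutation $\sigma$ of $[N]:=\{1,\dots,N\}$, and
$\sigma(k)$ is the position of item $k$. The \emph{table} of two rankings
is
\[
  c_{\sigma,\rho}(p,q):=\#\{k:\;\sigma(k)\le p,\;\rho(k)\le q\},
  \quad p,q\in\{0,\dots,N\}.
\]
Tables are multiplied by \eqref{eq:product} with $v\in\{0,\dots,N\}$, and
they obey \eqref{eq:frechet}. Let $\pi_j$ be the transposition of $j$ and
$j+1$. The table of $\sigma$ and $\pi_j\sigma$ is
\[
  g_j(p,q):=\min\{p,q\}-\mathbf{1}\{p=q=j\}.
\]
A \emph{word} is a sequence $w=(j_1,\dots,j_m)$ in $[N-1]$. We put
$c_w:=g_{j_1}\diamond\dots\diamond g_{j_m}$, and $c_w(p,q):=\min\{p,q\}$
if $m=0$.

\begin{defn}
  A \emph{route} along $w$ is a sequence of rankings
  $\sigma_0,\dots,\sigma_m$ with
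  $\sigma_t\in\{\sigma_{t-1},\pi_{j_t}\sigma_{t-1}\}$ for all $t\in[m]$.
  It is \emph{greedy} if step $t$ swaps the items at positions $j_t$ and
  $j_t+1$ exactly when they stand in the same order as in $\sigma_0$.
\end{defn}

Parts (i)--(iii) of the next lemma are known. They express the max-plus
formula for the Demazure product \cite{Tiskin,Pflueger} and the subword
property of the Bruhat order \cite[Ch.~2]{BB}. We include the short proof.

\begin{lemma}\label{lem:routes}
  \begin{enumerate}
  \item[(i)] A greedy route along $w$ satisfies
    $c_{\sigma_0,\sigma_m}=c_w$.
  \item[(ii)] There is a route along $w$ from $\sigma$ to $\rho$ if and
    only if $c_{\sigma,\rho}\ge c_w$.
  \item[(iii)] Every table equals $c_w$ for some word $w$.
  \item[(iv)] If $a$ is a table and $K\in[0,N/2]$ is an integer, then
    $\max\{a(p,q)-K,\,p+q-N,\,0\}$ is a table.
  \end{enumerate}
\end{lemma}
\begin{proof}
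  Fix $j$ and let $c=c_{\sigma,\rho}$. Of the rankings $\rho$ and
  $\pi_j\rho$, let $\rho^+$ be the one that orders the items at positions
  $j$ and $j+1$ as $\sigma$ does, and let $\rho^-$ be the other. Both
  tables $c_{\sigma,\rho^\pm}$ agree with $c$ for $q\ne j$. The difference
  $c(p,j+1)-c(p,j-1)$ counts those of the two items whose
  $\sigma$-position is at most $p$. Hence,
  \begin{align}
    c_{\sigma,\rho^-}(p,j)&=\max\{c(p,j-1),\,c(p,j+1)-1\},\notag\\
    c_{\sigma,\rho^+}(p,j)&=\min\{c(p,j-1)+1,\,c(p,j+1)\}.\label{eq:plus}
  \end{align}

  (i) Since $c(p,\cdot)$ has increments $0$ or $1$,
  \[
    (c\diamond g_j)(p,q)
    =\max_v\big[c(p,v)-(v-q)^+-\mathbf{1}\{v=q=j\}\big]
    =c_{\sigma,\rho^-}(p,q).
  \]
  The claim follows by induction on $m$.

  (ii) Necessity follows from \eqref{eq:frechet} and
  $c_{\sigma_{t-1},\sigma_t}\ge g_{j_t}$. For sufficiency, we use
  induction. If $m=0$, then $c(p,p)=p$ for all $p$, so $\sigma=\rho$.
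  Otherwise, let $w'$ be $w$ without its last letter $j$. The tables $c_w$
  and $c_{w'}$ agree for $q\ne j$. By \eqref{eq:plus},
  \[
    c_{\sigma,\rho^+}(p,j)\ge\min\{c_{w'}(p,j-1)+1,\,c_{w'}(p,j+1)\}
    \ge c_{w'}(p,j).
  \]
  Thus, $c_{\sigma,\rho^+}\ge c_{w'}$. So a route along $w'$ leads from
  $\sigma$ to $\rho^+$, and one more step leads to $\rho$.

  (iii) Transform $\rho$ into $\sigma$ by repeatedly swapping neighbours
  whose order disagrees with $\sigma$. Read backwards, this is a greedy
  route, and (i) applies.

  (iv) Let $\rho(k)=N+1-k$ if $k\le K$ or $k>N-K$, and $\rho(k)=k$
  otherwise. The table $g=c_{\mathrm{id},\rho}$ is symmetric, and
  $g(v,q)=v-\min\{K,N-q,v\}$ for $v\le q$. Therefore,
  \[
    g(v,q)=\max\{\min\{v,q\}-K,\;v+q-N,\;0\}.
  \]
  Maximizing over $v$ for each of the three terms shows that the function
  in (iv) is $a\diamond g$. By (i) and (iii), a product of tables is a
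  table.
\end{proof}

\section{Deformation of rankings}
\label{sec:deform}

Fix a word $w=(j_1,\dots,j_m)$. Let $\delta$ be the last ranking of the
greedy route started at the identity, so that $c_w=c_{\mathrm{id},\delta}$.
We show that every route along $w$ keeps at least as many pairs of items in
order at all steps as $\delta$ does. These need not be the same pairs, and
we compare their numbers through linear algebra. The chains of flags used
below are points of a Bott--Samelson variety \cite{Demazure}, the relation
between flags and the product \eqref{eq:product} is explained in
\cite[App.~A]{Pflueger}, and counting by means of a generic basis is in the
spirit of algebraic shifting \cite{Kalai}.

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and let $E_p$ be the
span of $e_1,\dots,e_p$.

\begin{lemma}\label{lem:deform}
  There are integers $\gamma_t(k)$, $t\in\{0,\dots,m\}$, $k\in[N]$, which
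  depend only on $w$ and have the following property. For each route
  $\sigma_0,\dots,\sigma_m$ along $w$, there are invertible matrices
  $T_t=T_t(\eps)$, continuous in $\eps\in[0,1)$, with
  $T_t(0)e_k=e_{\sigma_t(k)}$. For every sufficiently small $\eps>0$,
  there is a basis $v_1,\dots,v_N$ of $\R^N$, with dual basis
  $v_1^*,\dots,v_N^*$, such that
  \begin{equation}\label{eq:separate}
    T_tv_k\in E_{\gamma_t(k)},\qquad
    (T_t^{-1})^{\top}v_l^*\perp E_{\gamma_t(k)},
    \qquad t\in\{0,\dots,m\},
  \end{equation}
  whenever $k<l$ and $\delta(k)<\delta(l)$.
\end{lemma}
\begin{proof}
  Define $T_0$ by $T_0e_k=e_{\sigma_0(k)}$. If $m=0$, take $\gamma_0(k)=k$
  and $v_k=T_0^{-1}e_k$. Assume that $m\ge1$. Let $P_t$ be the permutation
  matrix of step $t$ of the given route, and $Q_t$ that of the greedy
  route. Each of them is the identity or the matrix of $\pi_{j_t}$. Put
  \[
    G_t:=P_t+\eps Q_t,\qquad T_t:=G_t\cdots G_1T_0,\qquad
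    V_t(p):=T_t^{-1}E_p.
  \]
  The matrix $G_t$ is invertible for $\eps\in[0,1)$ and maps $E_p$ onto
  itself for $p\ne j_t$. Hence, $V_t(p)=V_{t-1}(p)$ for $p\ne j_t$, and so
  \begin{equation}\label{eq:step}
    \dim\big(V_{t-1}(p)\cap V_t(q)\big)\ge g_{j_t}(p,q)
    \quad\text{for all } p,q.
  \end{equation}

  Fix $p$ and $q$. By the definition of $c_w$, there are integers
  $\gamma_0=p,\gamma_1,\dots,\gamma_m=q$, depending only on $w$, $p$ and
  $q$, such that
  \[
    c_w(p,q)=p-\sum_{t=1}^m
    \big[\gamma_{t-1}-g_{j_t}(\gamma_{t-1},\gamma_t)\big].
  \]
  Intersect the spaces $V_t(\gamma_t)$ one after another. By
  \eqref{eq:step}, step $t$ lowers the dimension by at most
  $\gamma_{t-1}-g_{j_t}(\gamma_{t-1},\gamma_t)$. If we add the spaces
  instead, step $t$ raises the dimension by at most
  $\gamma_t-g_{j_t}(\gamma_{t-1},\gamma_t)$. Thus,
  \begin{equation}\label{eq:dims}
    \dim\bigcap_{t=0}^mV_t(\gamma_t)\ge c_w(p,q),\qquad
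    \dim\sum_{t=0}^mV_t(\gamma_t)\le p+q-c_w(p,q).
  \end{equation}

  The dimension of $V_0(p)\cap V_m(q)$ equals $p$ minus the rank of the
  submatrix of $G_m\cdots G_1$ with rows $q+1,\dots,N$ and columns
  $1,\dots,p$. The coefficient of $\eps^m$ in $G_m\cdots G_1$ is
  $Q_m\cdots Q_1$, which maps $e_k$ to $e_{\delta(k)}$. Its submatrix has
  rank $p-c_w(p,q)$. So the submatrix of $G_m\cdots G_1$ has a minor of
  this order which is a nonzero polynomial in $\eps$. For all sufficiently
  small $\eps>0$ and all $p,q$, it follows that
  \[
    \dim\big(V_0(p)\cap V_m(q)\big)\le c_w(p,q).
  \]
  By \eqref{eq:dims}, this is an equality, and the intersection and the sum
  of all spaces $V_t(\gamma_t)$ coincide with those of the first and the
  last one. Therefore,
  \begin{equation}\label{eq:sandwich}
    V_0(p)\cap V_m(q)\subset V_t(\gamma_t)\subset V_0(p)+V_m(q),
    \quad t\in\{0,\dots,m\}.
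  \end{equation}

  Since $c_w(k,\delta(k))>c_w(k-1,\delta(k))$, we can choose
  $v_k\in V_0(k)\cap V_m(\delta(k))$ outside $V_0(k-1)$. Then
  $v_1,\dots,v_p$ is a basis of $V_0(p)$. The $q$ independent vectors $v_k$
  with $\delta(k)\le q$ lie in $V_m(q)$, and so span it. Let $\gamma_t(k)$
  be the above sequence for $(p,q)=(k,\delta(k))$. By \eqref{eq:sandwich},
  $v_k\in V_t(\gamma_t(k))$. If $l>k$ and $\delta(l)>\delta(k)$, then
  $v_l^*$ is orthogonal to $V_0(k)+V_m(\delta(k))$, and hence to
  $V_t(\gamma_t(k))$. This is \eqref{eq:separate}.
\end{proof}

Lemma~\ref{lem:deform} controls not only pairs, but also larger
configurations of items.

\begin{defn}
  A \emph{pattern} is a directed graph $\Gamma$ on $\{1,\dots,h\}$ in which
  no vertex has both an incoming and an outgoing edge. Points
  $x^1,\dots,x^h\in\R^d$ \emph{follow} $\Gamma$ if $x^\alpha<x^\beta$ in
  every coordinate for each edge $(\alpha,\beta)$.
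\end{defn}

\begin{proposition}\label{prop:count}
  Let $\Gamma$ be a pattern, and let $\sigma^1,\dots,\sigma^h$ be routes
  along $w$. Denote by $R$ the set of $k=(k_1,\dots,k_h)\in[N]^h$ such that
  the points $(\sigma_0^\alpha(k_\alpha),\dots,\sigma_m^\alpha(k_\alpha))$,
  $\alpha\in[h]$, follow $\Gamma$. Denote by $R^*$ the set of $k$ such that
  the points $(k_\alpha,\delta(k_\alpha))$ follow $\Gamma$. For each
  $J^*\subset[N]$, there is $J\subset[N]$ with $\#J=\#J^*$ and
  \begin{equation}\label{eq:count}
    \#\{k\in R:\;k_1\in J\}\ge\#\{k\in R^*:\;k_1\in J^*\}.
  \end{equation}
\end{proposition}
\begin{proof}
  Apply Lemma~\ref{lem:deform} to each route $\sigma^\alpha$. If $\alpha$
  has an outgoing edge, let $x_l^\alpha:=v_l$ and $S_t^\alpha:=T_t$.
  Otherwise, let $x_l^\alpha:=v_l^*$ and $S_t^\alpha:=(T_t^{-1})^\top$. In
  both cases, $S_t^\alpha$ is continuous in $\eps$ and
  $S_t^\alpha(0)e_l=e_{\sigma_t^\alpha(l)}$, because permutation matrices
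  are orthogonal.

  Identify $(\R^N)^{\otimes h}$ with the space of arrays indexed by
  $[N]^h$. Let $O$ be the subspace of arrays whose entry at
  $(i_1,\dots,i_h)$ vanishes unless $i_\alpha<i_\beta$ for all edges
  $(\alpha,\beta)$. Put
  \[
    S_t:=S_t^1\otimes\dots\otimes S_t^h,\qquad
    x_k:=x_{k_1}^1\otimes\dots\otimes x_{k_h}^h.
  \]
  Let $k\in R^*$, and let $(\alpha,\beta)$ be an edge. By
  \eqref{eq:separate}, the vector $S_t^\alpha x_{k_\alpha}^\alpha$ is
  supported on the indices up to $\gamma_t(k_\alpha)$, and
  $S_t^\beta x_{k_\beta}^\beta$ on the indices above $\gamma_t(k_\alpha)$.
  Here we use that $\gamma_t$ does not depend on the route. Hence,
  $S_tx_k\in O$.

  Let $\mathcal{X}_\eps$ be the span of all $x_k$ with $k\in R^*$ and
  $k_1\in J^*$. These tensors are linearly independent, so the dimension of
  $\mathcal{X}_\eps$ is the right-hand side of \eqref{eq:count}. The span
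  $W_\eps$ of $x_l^1$, $l\in J^*$, has dimension $\#J^*$. We have
  \begin{equation}\label{eq:incl}
    \mathcal{X}_\eps\subset W_\eps\otimes(\R^N)^{\otimes(h-1)},\qquad
    S_t(\eps)\mathcal{X}_\eps\subset O,\quad t\in\{0,\dots,m\}.
  \end{equation}
  Let $\eps\downarrow0$ along a sequence for which orthonormal bases of
  $\mathcal{X}_\eps$ and $W_\eps$ converge. The limit spaces
  $\mathcal{X}_0$ and $W_0$ have the same dimensions and satisfy
  \eqref{eq:incl} with $\eps=0$.

  The second inclusion now says that all arrays in $\mathcal{X}_0$ vanish
  outside $R$. Choose a set $J$ of $\dim W_0$ coordinates that determine
  the vectors of $W_0$. By the first inclusion, an array in
  $\mathcal{X}_0$ is determined by its entries with $k_1\in J$. Thus,
  $\dim\mathcal{X}_0$ is at most the left-hand side of \eqref{eq:count}.
\end{proof}

\section{Bounds on the Kendall distribution}
\label{sec:bounds}

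For a pattern $\Gamma$ and independent random vectors $U^1,\dots,U^h$ in
$[0,1]^d$ with laws $\mu^1,\dots,\mu^h$, consider the random variable
\[
  p_\Gamma(\mu^1,\dots,\mu^h)
  :=\prob(U^1,\dots,U^h\text{ follow }\Gamma\mid U^1).
\]
If $\Gamma$ is the single edge $(2,1)$ and $C$ is a copula, then
$p_\Gamma(C,C)=C(U^1)$, whose law is the Kendall distribution of $C$.

\begin{lemma}\label{lem:cont}
  If $\mu_N^\alpha$ converges weakly to a copula $C^\alpha$ for each
  $\alpha$, then $p_\Gamma(\mu_N^1,\dots,\mu_N^h)$ converges in
  distribution to $p_\Gamma(C^1,\dots,C^h)$.
\end{lemma}
\begin{proof}
  Let $\varphi_N(x)$ be the probability that $x,U_N^2,\dots,U_N^h$ follow
  $\Gamma$, and define $\varphi$ likewise for the limit laws. On the
  boundary of this event, two of the $h$ points share a coordinate, which
  has probability zero under the limit laws. Hence,
  $\varphi_N(x_N)\to\varphi(x)$ whenever $x_N\to x$. The extended
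  continuous mapping theorem yields the claim.
\end{proof}

The following theorem is our general result. It involves no ordering of the
variables.

\begin{theorem}\label{thm:copula}
  Let $A_1,\dots,A_{n-1}$ be bivariate copulas, and let $\cC$ be the family
  of $n$-copulas $C$ with $C_{i,i+1}\ge A_i$ for all $i$. Put
  $B_r:=A_1\diamond\dots\diamond A_{r-1}$ and $B:=B_n$.
  \begin{enumerate}
  \item[(i)] There is $C^*\in\cC$ with $C^*_{1r}=B_r$ for all
    $r\in\{2,\dots,n\}$.
  \item[(ii)] For every pattern $\Gamma$ and all $C^1,\dots,C^h\in\cC$,
    \begin{equation}\label{eq:general}
      p_\Gamma(C^1,\dots,C^h)\gicx p_\Gamma(B,\dots,B).
    \end{equation}
  \item[(iii)] If also $C^\alpha_{1n}=B$ for all $\alpha$, then, almost
    surely, independent vectors $U^\alpha$ with laws $C^\alpha$ follow
    $\Gamma$ if and only if the pairs $(U_1^\alpha,U_n^\alpha)$ do. In
    particular, both sides of \eqref{eq:general} then have the same law.
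  \end{enumerate}
\end{theorem}
\begin{proof}
  Say that rankings $\rho_1,\dots,\rho_d$ of $[N]$, given for each $N$,
  \emph{approximate} a $d$-copula $C$ if the uniform law on the points
  $(\rho_1(k),\dots,\rho_d(k))/N$, $k\in[N]$, converges weakly to $C$. Then
  $c_{\rho_i,\rho_j}(p,q)=NC_{ij}(p/N,q/N)+o(N)$ uniformly in $p,q$. Such
  rankings exist, since the coordinatewise ranks of an independent sample
  from $C$ approximate $C$ almost surely.

  Choose rankings $\rho_1^\alpha,\dots,\rho_n^\alpha$ that approximate
  $C^\alpha$, and let $a_i$ be the table of two rankings that approximate
  $A_i$. As $C^\alpha\in\cC$, there are nonnegative integers $K=o(N)$ such
  that, for all $\alpha$ and $i$,
  \begin{equation}\label{eq:b}
    c_{\rho_i^\alpha,\rho_{i+1}^\alpha}(p,q)\ge
    b_i(p,q):=\max\{a_i(p,q)-K,\,p+q-N,\,0\}.
  \end{equation}
  For (i) alone, one may take $K=0$. For large $N$,
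  Lemma~\ref{lem:routes}(iii,iv) provides words $w_i$ with $c_{w_i}=b_i$.
  Let $w=w_1\cdots w_{n-1}$ be their concatenation. Since copulas are
  Lipschitz,
  \begin{equation}\label{eq:limit}
    c_{w_1\cdots w_{r-1}}(p,q)=(b_1\diamond\dots\diamond b_{r-1})(p,q)
    =NB_r(p/N,q/N)+o(N)
  \end{equation}
  uniformly in $p,q$.

  (i) Follow a greedy route along $w$. Let $\rho_1$ be its initial ranking
  and $\rho_r$ its ranking after $w_1\cdots w_{r-1}$. By
  Lemma~\ref{lem:routes}(i,ii), $c_{\rho_1,\rho_r}$ is given by
  \eqref{eq:limit}, and $c_{\rho_i,\rho_{i+1}}\ge b_i$. Along a
  subsequence, $\rho_1,\dots,\rho_n$ approximate a copula $C^*$, which has
  the required margins.

  (ii) By \eqref{eq:b} and Lemma~\ref{lem:routes}(ii), for each $\alpha$
  there is a route along $w$ that passes through
  $\rho_1^\alpha,\dots,\rho_n^\alpha$. Apply Proposition~\ref{prop:count}
  to these routes. Let $N^{h-1}\nu(l)$ be the number of $k\in[N]^h$ with
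  $k_1=l$ such that the points
  $(\rho_1^\alpha(k_\alpha),\dots,\rho_n^\alpha(k_\alpha))$ follow
  $\Gamma$. Every $k\in R$ with $k_1=l$ is among them. Let
  $N^{h-1}\nu^*(l)$ be the number of $k\in R^*$ with $k_1=l$. For $z\in\R$,
  take $J^*=\{l:\;\nu^*(l)>z\}$. Then \eqref{eq:count} yields
  \[
    \frac1N\sum_{l=1}^N(\nu^*(l)-z)^+
    \le\frac1N\sum_{l\in J}(\nu(l)-z)
    \le\frac1N\sum_{l=1}^N(\nu(l)-z)^+.
  \]
  By \eqref{eq:limit}, the rankings $\mathrm{id},\delta$ approximate $B$.
  By Lemma~\ref{lem:cont}, the outer terms converge to
  $\E(p_\Gamma(B,\dots,B)-z)^+$ and $\E(p_\Gamma(C^1,\dots,C^h)-z)^+$,
  respectively.

  (iii) If the vectors follow $\Gamma$, then so do the pairs. By (ii) with
  $z=0$, the first event is at least as likely as the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \cite[Th.~6]{AMZ}, where the variables are indexed in the opposite
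  order, the function
  \[
    L^{(i)}(x,y):=
    \begin{cases}
      F_{i+1}(y), & y\le x,\\
      F_i(x)-\min_{x\le s\le y}H_i(s), & x\le y,
    \end{cases}
  \]
  is the pointwise smallest cdf of an ordered pair with marginals $F_i$ and
  $F_{i+1}$. Conversely, a pair with these marginals and cdf at least
  $L^{(i)}$ satisfies $\prob(X_{i+1}\le x<X_i)=0$ for all $x$, and so is
  ordered. Let $A_i$ be the copula of $L^{(i)}$. Then a cdf with marginals
  $F_1,\dots,F_n$ belongs to $\cF$ if and only if its copula belongs to
  $\cC$. Let $X^*$ have these marginals and the copula $C^*$. In view of
  Theorem~\ref{thm:copula} for a single edge, it remains to show that the
  cdf $B_r(F_1(x),F_r(y))$ of $(X_1^*,X_r^*)$ equals $L_r(x,y)$.

  For $y\le x$, this holds because $X^*$ is ordered. For $x<y$, we use
  induction, the case $r=2$ being clear. The range of $F_r$ contains
  $(0,1)$, so
  \[
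    B_{r+1}(F_1(x),F_{r+1}(y))
    =\sup_{z\in\R}\big[L_r(x,z)+L^{(r)}(z,y)-F_r(z)\big].
  \]
  For $z\le x$, the bracket equals $L^{(r)}(z,y)$ and increases in $z$. For
  $z\ge y$, it equals $F_{r+1}(y)-\prob(X_1^*>x,X_r^*\le z)$ and decreases
  in $z$. For $z\in[x,y]$, it equals
  \[
    F_1(x)-\min_{x\le s_1\le\dots\le s_{r-1}\le z}\;
    \sum_{i=1}^{r-1}H_i(s_i)-\min_{z\le s_r\le y}H_r(s_r).
  \]
  The supremum is therefore $L_{r+1}(x,y)$.
\end{proof}

Together with \eqref{eq:frechet}, the proof shows that $L$ is the pointwise
smallest possible cdf of $(X_1,X_n)$.

\section{Multivariate Kendall's tau}
\label{sec:tau}

For $x<y$, choose any minimizer $s_1,\dots,s_{n-1}$ in \eqref{eq:L} with
$r=n$, and put $s_0=x$ and $s_n=y$. Let $a(x,y)$ and $b(x,y)$ be the first
and the last index $i$ with $s_{i-1}<s_i$.

\begin{theorem}\label{thm:tau}
  The values of Kendall's tau over $\cF$ form the interval $[\tau_*,1]$,
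  where
  \[
    \tau_*=\frac{2^n\kappa-1}{2^{n-1}-1},\qquad \kappa:=\E L(Z).
  \]
  If $F_1,\dots,F_n$ have densities $f_1,\dots,f_n$, then
  \[
    \kappa=\iint_{x<y}f_{a(x,y)}(x)\,f_{b(x,y)}(y)\diff x\diff y.
  \]
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, the minimum is $\tau_*$. Mixtures of $F^*$
  with the comonotone cdf belong to $\cF$ and yield all values up to one.
  The function $M(x,y):=\prob(Z_1>x,Z_2\le y)=F_n(y)-L(x,y)$ vanishes for
  $y\le x$. For $x<y$,
  \[
    M(x,y)=\min_{x=s_0\le s_1\le\dots\le s_n=y}\;
    \sum_{i=1}^n\big(F_i(s_i)-F_i(s_{i-1})\big).
  \]
  Let $Z'$ be an independent copy of $Z$. Conditioning on $Z_1$ and $Z_2'$
  gives
  \begin{align*}
    \kappa=\prob(Z_1<Z_1',\,Z_2\le Z_2')
    &=\iint f_1(x)\,\prob(Z_2\le y\mid Z_1=x)\;
      f_n(y)\,\prob(Z_1>x\mid Z_2=y)\diff x\diff y\\
    &=\iint_{x<y}(-\partial_xM)(\partial_yM)\diff x\diff y.
  \end{align*}
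  Write $a=a(x,y)$. Moving $s_0=\dots=s_{a-1}$ from $x$ to a nearby $x'$,
  on either side, shows that $M(x',y)\le M(x,y)+F_a(x)-F_a(x')$, with
  equality at $x'=x$. Hence, $-\partial_xM(x,y)=f_a(x)$ almost everywhere.
  In the same way, $\partial_yM(x,y)=f_{b(x,y)}(y)$.
\end{proof}

The same vector $X^*$ minimizes all concurrence probabilities, since powers
are increasing and convex. Taking $A_i=C_{i,i+1}$ in
Theorem~\ref{thm:copula} gives an inequality for arbitrary copulas.

\begin{corollary}\label{cor:all}
  Every $n$-copula $C$ satisfies $\int C\diff C\ge\int B\diff B$ with
  $B=C_{12}\diamond\dots\diamond C_{n-1,n}$.
\end{corollary}

For $n=3$, Kendall's tau is the average of the three pairwise values
\cite{Nelsen}, and Corollary~\ref{cor:all} reads
\[
  \tau(C_{12})+\tau(C_{23})+\tau(C_{13})
  \ge1+2\,\tau(C_{12}\diamond C_{23}).
\]
This necessary condition for the compatibility of three bivariate copulas
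sharpens the classical one, which has $-1$ on the right-hand side.

\section{Examples}
\label{sec:examples}

\begin{example}[Marginals of uniform order statistics]
  Let $F_i$ be the cdf of the $i$th smallest of $n$ independent uniform
  variables, so that $H_i(s)=\binom{n}{i}s^i(1-s)^{n-i}$. Let $0<x<y<1$.
  Each difference $F_i-F_j$, $i<j$, is unimodal, since $f_j/f_i$ increases.
  Thus, a group of equal values $s_i$ in $(x,y)$ can be moved to a
  neighbouring value or to an endpoint without increasing the sum in
  \eqref{eq:L}. So we may assume that $s_i=x$ for $i\le k$ and $s_i=y$ for
  $i>k$. As $H_k(x)/H_k(y)$ decreases in $k$, the sum is unimodal in $k$,
  and is smallest for $k=0$ or $k=n-1$. Hence, $L$ is the bivariate lower
  bound for $F_1$ and $F_n$. For this bound, $\kappa=\int F_n\diff F_1$ by
  \cite[Th.~9]{AMZ}, that is,
  \[
    \kappa=\binom{2n}{n}^{-1}.
  \]
  We recover $\tau_*=-1/3$ for $n=2$ and obtain $\tau_*=-1/5$ for $n=3$.
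\end{example}

\begin{example}[An informative middle marginal]
  Let $X_1$, $X_2$ and $X_3$ be uniform on $[0,3]$,
  $[0,1]\cup[3,4]\cup[6,7]$ and $[4,7]$, respectively. The functions $H_1$,
  $H_2$ and $H_1+H_2$ are unimodal, so it suffices to take
  $s_1,s_2\in\{x,y\}$ in \eqref{eq:L}. With $u=F_1(x)$ and $v=F_3(y)$,
  \[
    L(x,y)=\max\big\{0,\;u+v-1,\;\min\{u,1/3\}+\min\{v,2/3\}-2/3\big\}.
  \]
  Thus, $Z_2$ equals $6-Z_1$, $8-Z_1$ or $7-Z_1$ according as $Z_1$ lies in
  $(0,1)$, $(1,2)$ or $(2,3)$. The variable $L(Z)$ equals $1/3$ with
  probability $1/3$ and vanishes otherwise. Hence, $\kappa=1/9$ and
  $\tau_*=-1/27$. The smallest values of the three pairwise coefficients
  over $\cF$ are $1/9$, $1/9$ and $-5/9$. Their average gives only
  $\tau\ge-1/9$.
\end{example}

\begin{example}[Gaussian lower bounds]
  Let $A_i$ be the Gaussian copula with correlation $\cos\theta_i$, where
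  $\theta_i\ge0$ and $\theta:=\theta_1+\dots+\theta_{n-1}\le\pi$. By the
  angle addition theorem of \cite[Sec.~4]{PT}, $B$ is the Gaussian copula
  with correlation $\cos\theta$. So every $C\in\cC$, Gaussian or not, has
  all concurrence probabilities at least as large as those of $B$. Equality
  holds for the copula of $\xi\cos t+\eta\sin t$ sampled at
  $t=0,\theta_1,\theta_1+\theta_2,\dots,\theta$, with $\xi$ and $\eta$
  independent and standard normal.
\end{example}

\begin{example}[Limits of Theorem~\ref{thm:copula}]
  Let $n=2$, and let $U$ be uniform. Take for $A_1=B$ the copula of
  $(U,\,(U+1/2)\bmod1)$ and for $C$ the copula of
  $(U,\,(1/2-U)\bmod1)$. Then $C\ge B$, because $B$ is the lower Fr\'echet
  bound on $[0,1/2]^2\cup[1/2,1]^2$, while $C$ is the upper one elsewhere.
  The Kendall distribution of $B$ is uniform on $[0,1/2]$, and that of $C$
  is uniform on $\{0,1/2\}$. So the increasing convex order in
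  \eqref{eq:general} cannot be replaced by the usual stochastic order.
  Moreover, three independent points from $C$ almost surely do not form a
  chain, while any number of points from $B$ form a chain with positive
  probability. Hence, \eqref{eq:general} fails for every acyclic directed
  graph that is not a pattern.
\end{example}

\section{Generalizations}
\label{sec:general}

The bound \eqref{eq:main} remains bivariate for every $n$, and so passes to
continuous time. Let $F_t$, $t\ge0$, be continuous cdfs such that
$t\mapsto F_t(x)$ is decreasing and right-continuous for each $x$. Call a
process \emph{admissible} if it has these marginals and increasing
right-continuous paths. For a partition $S=\{0=t_1<\dots<t_n=t\}$, let $L^S$
be the function $L$ built from $F_{t_1},\dots,F_{t_n}$. Let $\Lambda_t$ be
the pointwise supremum of $L^S$ over all partitions of $[0,t]$.

\begin{theorem}\label{thm:process}
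  For $t>0$, the function $\Lambda_t$ is the cdf of a random vector $Z^t$.
  Every admissible process $X$ with an independent copy $X'$ satisfies
  \begin{equation}\label{eq:process}
    \prob(X_s'\le X_s\text{ for all }s\le t\mid X)\gicx\Lambda_t(Z^t).
  \end{equation}
  There is an admissible process for which both sides have the same law for
  all $t>0$.
\end{theorem}
\begin{proof}
  Since $L^S$ is the smallest possible cdf of the end pair, it increases
  when $S$ is refined. Copulas are equicontinuous, so there is an
  increasing sequence of partitions, with dense union in $[0,t]$, along
  which the copulas of $L^S$ converge uniformly and $L^S\to\Lambda_t$. In
  particular, $\Lambda_t$ is a cdf. By right-continuity,
  $\prob(X_s'\le X_s,\,s\in S\mid X)$ decreases along this sequence to the
  left-hand side of \eqref{eq:process}. Theorem~\ref{thm:main} and
  Lemma~\ref{lem:cont} now give \eqref{eq:process}.

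  The Baire probability measures on $[-\infty,\infty]^{[0,\infty)}$ form a
  weakly compact set. For finite $S\ni0$, let $\mathcal{P}_S$ consist of
  those under which $(X_s)_{s\in S}$ is ordered with marginals $F_s$, and
  the cdf of $(X_0,X_t)$ is at most $\Lambda_t$ for all positive $t\in S$.
  These sets are closed and decrease with $S$. They are nonempty, because
  $X^*$ in Theorem~\ref{thm:main} attains all $L_r$ at once. Take a measure
  in their intersection. Then $\inf\{X_r:\;r>t,\;r\in\mathbb{Q}\}$ is
  increasing and right-continuous in $t$. It is a.s.\ at least $X_t$ and
  has cdf $F_t$, so it is an admissible modification of $X$. The cdf of
  $(X_0,X_t)$ is at most $\Lambda_t$ and at least $L^S$ for each partition
  $S$ of $[0,t]$, so it equals $\Lambda_t$. The left-hand side of
  \eqref{eq:process} is then at most $\Lambda_t(X_0,X_t)$ and has at least
  the same mean. Hence, the two agree a.s.
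\end{proof}

Thus, two independent admissible paths with the same law avoid crossing on
$[0,t]$ with probability at least $2\,\E\Lambda_t(Z^t)$, and a single process
makes the first crossing time stochastically smallest.

The continuity of the marginals can be dropped if strict inequalities are
used. For a random vector $X$ with an independent copy $X'$, let
$\xi(X):=\prob(X'<X\mid X)$, where the inequality holds in every
coordinate. For continuous marginals, $\xi(X)=F(X)$.

\begin{theorem}\label{thm:atoms}
  Let $F_1\ge\dots\ge F_n$ be arbitrary cdfs. There is an ordered vector
  $X^*$ with these marginals such that $\xi(X)\gicx\xi(X^*)$ for every
  ordered vector $X$ with these marginals. Moreover,
  $\xi(X^*)=\xi(X_1^*,X_n^*)$ a.s., and $(X_1^*,X_n^*)$ has the pointwise
  smallest possible cdf.
\end{theorem}
\begin{proof}
  Choose summable weights $d_x$ which are positive at the atoms of
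  $F_1,\dots,F_n$ and zero elsewhere. Let $j(x):=x+\sum_{y<x}d_y$. The
  intervals $[j(x),j(x)+d_x]$ partition $\R$, and the map $\psi$ that sends
  each of them to its $x$ is increasing. For an ordered $X$ and an
  independent uniform variable $U$, put
  \[
    Y_{2i-1}:=j(X_i)+d_{X_i}\frac{2i-1-U}{2n},\qquad
    Y_{2i}:=j(X_i)+d_{X_i}\frac{2i-1+U}{2n}.
  \]
  The vector $Y$ is ordered. Its marginals are continuous and depend only
  on $F_1,\dots,F_n$. If two copies have $X_i'=X_i$, then the inequalities
  $Y_{2i-1}'<Y_{2i-1}$ and $Y_{2i}'<Y_{2i}$ cannot both hold. Hence, $Y'<Y$
  if and only if $X'<X$, so that $\xi(Y)=\xi(X)$.

  Let $Y^*$ be the vector from Theorem~\ref{thm:main} for these $2n$
  marginals, and put $X_i^*:=\psi(Y_{2i}^*)$. This equals
  $\psi(Y_{2i-1}^*)$ a.s., since the two variables are ordered and both
  have cdf $F_i$. As $\psi$ is increasing, $(X_1^*,X_n^*)$ inherits the
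  smallest cdf from $(Y_1^*,Y_{2n}^*)$. Furthermore,
  \[
    \xi(X^*)\le\xi(X_1^*,X_n^*)\le\xi(Y_1^*,Y_{2n}^*)\licx\xi(Y)=\xi(X),
  \]
  where the first two inequalities hold a.s. Taking $X=X^*$ shows that they
  are equalities.
\end{proof}

Finally, the total order of the variables cannot be replaced by a partial
one.

\begin{example}[Three chains with a common minimum]
  Let $b_1=1/2$ and $b_2=b_3=3/4$. Consider seven variables with
  $X\le Y_i\le Z_i$, $i\in\{1,2,3\}$, where $X$, $Y_i$ and $Z_i$ are
  uniform on
  \[
    [0,1]\cup[4,5],\qquad [1,2]\cup[5,5+b_i]\cup[8,9-b_i],\qquad
    [1,\tfrac32]\cup[6,\tfrac{13}2+b_i]\cup[8,9-b_i],
  \]
  respectively. Let $\xi$ be their joint cdf evaluated at the vector
  itself. Call an outcome \emph{low} if $X\le1$ and \emph{high} otherwise.
  The marginals force $Y_i\le2$ exactly on low outcomes, and $Z_i=Y_i$
  outside the events $S_i=\{3/2<Y_i\le2\}$ and
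  $T_i=\{5\le Y_i\le5+b_i\}$. A high outcome dominates a low one unless,
  for some $i$, they lie in $T_i$ and $S_i$, respectively. So, at a high
  outcome $\omega$,
  \begin{equation}\label{eq:tree}
    \xi(\omega)\ge\frac12-\prob\Big(\bigcup_{i:\,\omega\in T_i}S_i\Big).
  \end{equation}
  Any low events $S_i$ of probability $1/4$ and high events $T_i$ of
  probability $b_i/2$ can be realized, with equality in \eqref{eq:tree} and
  $\xi=0$ at low outcomes. For this, let $X$ decrease in $Y_1$ on the low
  and on the high outcomes separately, and let $Z_i$ decrease in $Y_i$ on
  $S_i\cup T_i$.

  Let each high outcome lie in exactly two of the $T_i$. Then
  $T_1\cap T_2$, $T_1\cap T_3$ and $T_2\cap T_3$ have probabilities $1/8$,
  $1/8$ and $1/4$. Choosing $\prob(S_i\cap S_j)=1/12$ for all $i\ne j$
  gives $\xi\le1/12$. Choosing $S_1=S_2$ disjoint from $S_3$ gives
  $\E\xi=1/32$. A smallest element in the increasing convex order would
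  therefore satisfy both $\xi\le1/12$ and $\E\xi\le1/32$.

  By \eqref{eq:tree}, the first bound puts almost every high outcome in at
  least two of the $T_i$, and hence in exactly two, since $b_1+b_2+b_3=2$.
  On $T_i\cap T_j$, \eqref{eq:tree} then reads
  $\xi\ge\prob(S_i\cap S_j)$. These three probabilities are at most $1/12$
  each, and they sum to at least $3/4-1/2$. So all of them equal $1/12$,
  and $\E\xi\ge1/24>1/32$. Thus, no smallest Kendall distribution exists.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMZ}
S.~Arnold, I.~Molchanov, J.~F. Ziegel, Bivariate distributions with ordered
marginals, J. Multivariate Anal. 177 (2020) 104585.

\bibitem{Smith}
W.~Smith, Inequalities for bivariate distributions with $X\le Y$ and
marginals given, Comm. Statist. Theory Methods 12 (1983) 1371--1379.

\bibitem{Rogers}
L.~C.~G. Rogers, Fastest coupling of random walks, J. London Math. Soc. (2)
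60 (1999) 630--640.

\bibitem{NW}
M.~Nutz, R.~Wang, The directional optimal transport, Ann. Appl. Probab. 32
(2022) 1400--1420.

\bibitem{GR}
C.~Genest, L.-P. Rivest, On the multivariate probability integral
transformation, Statist. Probab. Lett. 53 (2001) 391--399.

\bibitem{Joe}
H.~Joe, Multivariate concordance, J. Multivariate Anal. 35 (1990) 12--30.

\bibitem{Nelsen}
R.~B. Nelsen, Nonparametric measures of multivariate association, in:
Distributions with Fixed Marginals and Related Topics, IMS, Hayward, CA,
1996, pp. 223--232.

\bibitem{DRS}
C.~Dombry, M.~Ribatet, S.~Stoev, Probabilities of concurrent extremes,
J. Amer. Statist. Assoc. 113 (2018) 1565--1582.

\bibitem{LD}
R.~Lebrun, A.~Dutfoy, Copulas for order statistics with prescribed margins,
J. Multivariate Anal. 128 (2014) 120--133.

\bibitem{BDDF}
C.~Butucea, J.-F. Delmas, A.~Dutfoy, R.~Fischer, Maximum entropy
distribution of order statistics with given marginals, Bernoulli 24 (2018)
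115--155.

\bibitem{CW}
B.~C\^ot\'e, R.~Wang, Probability of worthwhile effect of monotone-response
treatments, arXiv:2607.14414 (2026).

\bibitem{FMS}
S.~Fuchs, Y.~McCord, K.~D. Schmidt, Characterizations of copulas attaining
the bounds of multivariate Kendall's tau, J. Optim. Theory Appl. 178 (2018)
424--438.

\bibitem{FS}
S.~Fuchs, K.~D. Schmidt, On Kendall's tau for order statistics,
arXiv:1808.01156 (2018).

\bibitem{Defant}
C.~Defant, Permutons from Demazure products, arXiv:2505.15630 (2025).

\bibitem{PT}
S.~Presniakov, A.~Tiskin, Geodesics in the continuous Hecke monoid,
arXiv:2610.26700 (2026).

\bibitem{Tiskin}
A.~Tiskin, Fast distance multiplication of unit-Monge matrices,
Algorithmica 71 (2015) 859--888.

\bibitem{Pflueger}
N.~Pflueger, An extended Demazure product on integer permutations via
min-plus matrix multiplication, arXiv:2206.14227 (2022).

\bibitem{BB}
A.~Bj\"orner, F.~Brenti, Combinatorics of Coxeter Groups, Springer,
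New York, 2005.

\bibitem{Demazure}
M.~Demazure, D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974) 53--88.

\bibitem{Kalai}
G.~Kalai, Algebraic shifting, in: Computational Commutative Algebra and
Combinatorics, Adv. Stud. Pure Math. 33, Math. Soc. Japan, Tokyo, 2002,
pp. 121--163.

\end{thebibliography}

\end{document}
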